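\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tree}{\mathfrak{t}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Spine}{\mathsf{Spine}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The tree bijection for cusp-less planar hyperbolic surfaces\\ via Ford domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zonneveld encoded genus-zero hyperbolic surfaces with geodesic boundaries by labeled trees, in such a way that the Weil--Petersson measure becomes Lebesgue measure on polytopes. We give a short proof of this theorem that does not rely on the earlier bijection for surfaces with a cusp.

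The tree of a half-tight cylinder is the boundary of a Ford domain whose isometric circles are rescaled according to a winding number. One inequality for closed curves shows that this boundary is a finite graph, and the measure is computed one ideal triangle at a time.
\end{abstract}

\section{Introduction}

Mirzakhani \cite{Mir} proved that Weil--Petersson volumes are polynomials in the boundary lengths. In genus zero this now has a bijective explanation. Budd and Curien \cite{BC} encoded punctured spheres by labeled trees, using the spine of Bowditch--Epstein \cite{BE} and Penner \cite{Pen87}. Budd, Meeusen and Zonneveld \cite{BMZ} allowed geodesic boundaries as long as one cusp remains. Zonneveld \cite{Zon} removed the last cusp, guided by the slice decomposition of planar maps \cite{BG,BGM}.

The proof in \cite{Zon}, the only one we know of, has two layers. The first studies a Busemann function on a cyclic cover. It shows that co-rays spiral towards a boundary, and it bounds the number of simple, almost optimal geodesics by a four-part analysis of their crossings with auxiliary arcs. The second layer adapts from \cite{BMZ} the structure of the spine, the gluing construction and a computation of Poisson brackets.

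We replace both layers by a direct argument. The Busemann function is written as an explicit supremum over the Fuchsian group, so that the spine bounds a variant of Ford's fundamental domain \cite{Ford}. Its finiteness follows from an inequality for closed curves and the trace of one matrix. The Lipschitz property of the same function shows that every labeled tree occurs, and also handles the passage to general surfaces. The measure is derived from its Fenchel--Nielsen definition. The only results we assume are the classical ones in Section~\ref{sec:background}.

The theorems, tiles and labels are those of \cite{BMZ,Zon}. Splitting a curve into loops, and bounding its length below by the change of a Busemann function, both appear in \cite{Zon}. Cutting along a shortest separating curve comes from \cite{BGM,BZ,Zon}. The two-form in Section~\ref{sec:measure} is Penner's \cite{Pen92}, used for punctured spheres in \cite{BC}, and we identify its volume by Wolpert's method of twist--length duality \cite{Wol83,Wol13}.

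\subsection{Half-tight cylinders}

Throughout, $n\geq3$ and $\bL=(L_1,\dots,L_n)$ has positive entries with $L_1<L_2$. Let $X\in\mathcal{M}_{0,n}(\bL)$ have boundaries $\partial_1,\dots,\partial_n$, oriented with $X$ on their right. Filling in $\partial_3,\dots,\partial_n$ gives an annulus, so every closed curve $\gamma$ has a winding number $\chi(\gamma)\in\Z$, with
\[
\chi(\partial_1)=1,\qquad \chi(\partial_2)=-1,\qquad \chi(\partial_i)=0\quad(i\geq3).
\]
A curve is \emph{separating} if $\chi(\gamma)\neq0$. The surface is a \emph{half-tight cylinder} if $\partial_1$ is the only separating curve of minimal length. These surfaces form a subset $\mathcal{H}_n(\bL)\subset\mathcal{M}_{0,n}(\bL)$.

\subsubsection*{Trees and polytopes}

Let $\mathfrak{T}_n$ be the set of plane trees with \emph{boundary vertices} $\bb_2,\dots,\bb_n$ and any number of unlabeled \emph{inner vertices} of degree at least $3$. Some corners of the boundary vertices are marked \emph{ideal}, but each boundary vertex keeps a non-ideal corner. Write $L_\bb=L_i$ for $\bb=\bb_i$. Put $\sigma_{\bb_2}=L_1$ and $\sigma_\bb=0$ for the other boundary vertices.

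A point of the polytope $\mathcal{A}_\tree(\bL)$ assigns an angle $\varphi(\vec\ee\,)$ to each oriented edge of $\tree$, and numbers $w_{\bb,j}$ and $v_{\bb,j}$ to the edges and corners, respectively, at each boundary vertex $\bb$. The conditions are as follows.
\begin{itemize}
\item[(A1)] Edges leaving a boundary vertex have angle $0$. The edges leaving an inner vertex have positive angles with sum $\pi$. The angles of the two orientations of an edge have sum less than $\pi$.
\item[(A2)] All $w_{\bb,j}$ are positive, $v_{\bb,j}$ is zero on ideal corners and positive on the others, and
\[
\sum_j w_{\bb,j}=\frac{L_\bb-\sigma_\bb}{2},\qquad \sum_j v_{\bb,j}=\frac{L_\bb+\sigma_\bb}{2}.
\]
\end{itemize}
Counting edges gives $\sum_\vv(\deg\vv-2)+\sum_\bb(\deg\bb-1)=n-3$, where $\vv$ runs over the inner vertices. So $\dim\mathcal{A}_\tree(\bL)\leq 2n-6$, with equality exactly when all inner vertices have degree $3$ and no corner is ideal. On these top-dimensional polytopes put
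\[
\Vol_\tree=2^{n-3}\,\dd m_\tree,\qquad
\dd m_\tree=\prod_\vv\dd\varphi_{\vv,1}\,\dd\varphi_{\vv,2}\prod_\bb\prod_{j<\deg\bb}\dd w_{\bb,j}\,\dd v_{\bb,j},
\]
where $\varphi_{\vv,1},\varphi_{\vv,2},\varphi_{\vv,3}$ are the angles at $\vv$. The other polytopes carry the zero measure.

\begin{theorem}[{\cite[Theorem 1]{Zon}}]\label{thm:htc}
The labeled spine defines a bijection
\[
\Spine:\mathcal{H}_n(\bL)\to\bigsqcup_{\tree\in\mathfrak{T}_n}\mathcal{A}_\tree(\bL),
\]
which sends the Weil--Petersson measure to $\Vol_\tree$.
\end{theorem}

\subsection{General planar surfaces}

Let $\mathfrak{T}^{\mathrm{double}}_n$ consist of the pairs $\mathsf{t}=(\tree_1,\tree_2)$ of trees of the same kind that share out the boundary vertices $\bb_1,\dots,\bb_n$, with $\bb_i\in\tree_i$ for $i=1,2$ and at least two boundary vertices in each tree. A point of $\mathcal{A}_{\mathsf{t}}(\bL)$ consists of numbers $0\leq\tau<\ell<L_1$ and labels satisfying (A1) and (A2), now with $\sigma_{\bb_1}=\sigma_{\bb_2}=\ell$. In top dimension we put $\Vol_{\mathsf{t}}=2^{n-4}\,\dd\ell\,\dd\tau\,\dd m_{\tree_1}\dd m_{\tree_2}$.

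\begin{theorem}[{\cite[Theorem 3]{Zon}}]\label{thm:full}
The set $\mathcal{M}^\circ_{0,n}(\bL)$ of surfaces with a unique shortest separating geodesic has full Weil--Petersson measure. The map $\Spine$ extends to a bijection
\[
\mathcal{M}^\circ_{0,n}(\bL)\to\bigsqcup_{\tree\in\mathfrak{T}_n}\mathcal{A}_\tree(\bL)\ \sqcup\bigsqcup_{\mathsf{t}\in\mathfrak{T}^{\mathrm{double}}_n}\mathcal{A}_{\mathsf{t}}(\bL),
\]
which sends the Weil--Petersson measure to $\Vol_\tree$ and $\Vol_{\mathsf{t}}$.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:spine} we construct the Ford domain and its tree. In Section~\ref{sec:tiling} we label the tree, invert the construction and compute the measure, which proves Theorem~\ref{thm:htc}. Theorem~\ref{thm:full} is deduced in Section~\ref{sec:general}, and Section~\ref{sec:volumes} checks the constants in an example.

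\section{Background}\label{sec:background}

\paragraph{Teichm\"uller space.}
The Weil--Petersson measure is $\prod_{i=1}^{n-3}\dd\ell_i\,\dd\tau_i$ in any system of Fenchel--Nielsen coordinates on the Teichm\"uller space $\mathcal{T}_{0,n}(\bL)$. In genus zero with labeled boundaries, $\mathcal{T}_{0,n}(\bL)\to\mathcal{M}_{0,n}(\bL)$ is a covering. Lengths of closed geodesics are real-analytic functions on $\mathcal{T}_{0,n}(\bL)$, and each surface has finitely many closed geodesics below a given length \cite{Bus}. We use two more standard facts.

\emph{Shear coordinates} \cite{Thu,CP}. The arcs of a topological ideal triangulation can be realized by geodesics that spiral onto the boundaries in prescribed directions. They cut the interior of $X$ into ideal triangles. The shears along the arcs are smooth functions on $\mathcal{T}_{0,n}(\bL)$ that determine the marked surface.

\emph{The cosine formula} \cite{Ker,Wol83}. Slide the two sides of a simple geodesic along each other at unit speed. The length of a transverse closed geodesic then changes at rate $\sum\cos\theta$, summed over the crossings, where $\theta$ is the crossing angle measured from the first geodesic in a fixed sense. This is the first variation formula for length, and it applies equally to the signed distance between two horocycles.

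\paragraph{The Fuchsian group.}
Attach funnels to all boundaries of $X$ to get a complete surface $Y=\Hp/\Gamma$, where $\Hp$ is the upper half-plane. Let $\Lambda$ be the limit set. The surface $\overline Y=(\overline\Hp\setminus\Lambda)/\Gamma$ is compact, with one ideal circle for each funnel. We view $\chi$ as a homomorphism $\Gamma\to\Z$.

We say that $\partial_i$ is in \emph{standard position} if it lifts to the upward imaginary axis. Its funnel then lifts to the left quadrant, and $\Lambda\subset[0,\infty]$. The map $z\mapsto e^{L_i}z$ represents $\partial_i$ and generates the stabilizer of $\infty$. No element of $\Gamma$ sends $\infty$ to $0$.

\paragraph{Heights.}
A \emph{height} centered at $p\in\partial\Hp$ is a positive multiple of $\Im gz$, where $g\in\mathrm{PSL}_2(\mathbb{R})$ and $gp=\infty$. For $p\neq\infty$ it has the form
\begin{equation}\label{eq:height}
y(z)=\frac{R^2\,\Im z}{|z-p|^2},\qquad R>0 .
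\end{equation}
The function $\log y$ is $1$-Lipschitz, and grows at unit rate precisely along geodesics directed to $p$. Two heights with different centers agree along a geodesic, their \emph{bisector}, and reflection in the bisector exchanges them. The bisector of \eqref{eq:height} and $\Im z$ is the semicircle $|z-p|=R$.

The \emph{$\lambda$-length} of two heights $y,y'$ is defined by letting $2\log\lambda$ be the signed distance between the horocycles $y=1$ and $y'=1$ \cite{Pen87}. Explicitly,
\begin{equation}\label{eq:lambda}
\lambda=\frac{|p-p'|}{RR'},\qquad\text{or}\qquad \lambda=\frac1R\quad\text{if } y'=\Im z .
\end{equation}

\section{The spine on a half-tight cylinder}\label{sec:spine}

Let $X\in\mathcal{H}_n(\bL)$. Put $\partial_1$ in standard position, and write $a(z)=e^{L_1}z$ and $P=\Gamma\infty$. For $p\in P$ choose $g\in\Gamma$ with $gp=\infty$, and set
\[
y_p(z)=e^{-L_1\chi(g)}\,\Im gz,\qquad h=\sup_{p\in P}y_p .
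\]
Replacing $g$ by $ag$ does not change $y_p$, so it is well defined. We have $y_\infty=\Im z$ and
\begin{equation}\label{eq:equiv}
y_{gp}(gz)=e^{L_1\chi(g)}y_p(z),\qquad h(gz)=e^{L_1\chi(g)}h(z)\qquad(g\in\Gamma).
\end{equation}
For $p\neq\infty$, let $R_p$ be the radius of $y_p$ in \eqref{eq:height}.

\subsection{The supremum is locally finite}

The family $(y_p)$ is not discrete: $y_{a^kp}\to(R_p/p)^2\Im z$ as $k\to\infty$. We show that it is nevertheless finite near its supremum. Let $U_\eta$ be the $\eta$-neighborhood of $\partial_1$ in $Y$.

\begin{lemma}\label{lem:loops}
For every $\eta>0$ there is $\epsilon>0$ such that every closed piecewise geodesic curve $\gamma$ in $Y$ satisfies
\[
\ell(\gamma)-L_1|\chi(\gamma)|\geq\epsilon\,\ell(\gamma\setminus U_\eta).
\]
\end{lemma}

\begin{proof}
The curve is a closed walk on a finite embedded graph, so it splits into simple loops and segments traversed back and forth. It suffices to treat each piece. Pieces with $\chi=0$ satisfy the inequality for any $\epsilon\leq1$. The other pieces are simple loops with $\chi=\pm1$. They have length at least $L_1$, which settles those contained in $U_\eta$.

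Such a loop that leaves $U_\eta$ has length at least $L_1+\kappa$, for a constant $\kappa>0$. If it is not homotopic to $\partial_1^{\pm1}$, this follows from half-tightness and the discreteness of the length spectrum. If it is, its length $\ell$ satisfies $\sinh(\ell/2)\geq\cosh\eta\,\sinh(L_1/2)$. So $\epsilon=\kappa/(L_1+\kappa)$ works.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $\delta>0$ such that $R_p^2\leq e^{-\delta}p^2$ for all $p\in P\setminus\{\infty\}$.
\end{lemma}

\begin{proof}
Take $\eta$ less than the systole and so small that $U_{2\eta}$ is an annulus. A closed geodesic that is not a multiple of $\partial_1$ leaves $U_{2\eta}$, so it has length at least $\eta$ outside $U_\eta$. By Lemma~\ref{lem:loops} it satisfies $\ell-L_1|\chi|\geq\delta$, where $\delta=\epsilon\eta$.

Let $g=(g_{ij})\in\Gamma$ send $p$ to $\infty$. Then $p^2/R_p^2=g_{22}^2\,e^{L_1\chi(g)}$. Since $a$ belongs to a free basis of $\Gamma$ and $g\notin\langle a\rangle$, the element $a^{-k}g$ is not conjugate into $\langle a\rangle$ for large $k$. Its trace is $e^{-kL_1/2}g_{11}+e^{kL_1/2}g_{22}$, so its translation length is $kL_1+\log g_{22}^2+o(1)$. Its winding number is $\chi(g)-k$. Letting $k\to\infty$ gives $\log g_{22}^2+L_1\chi(g)\geq\delta$.
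\end{proof}

Hence $y_p\leq e^{-\delta}y_\infty$ on the imaginary axis for all $p\neq\infty$. It follows that $h$ is finite everywhere and that $\log h$ is $1$-Lipschitz. By the Lipschitz bound and \eqref{eq:equiv}, we also obtain:
\begin{equation}\label{eq:collar}
\text{at each point over }U_{\delta/4},\text{ all but one of the }y_p\text{ are at most }e^{-\delta/2}h .
\end{equation}

\begin{proposition}\label{prop:finite}
Every $z\in\overline\Hp\setminus\Lambda$ has a neighborhood on which $y_p\leq\theta h$ for some $\theta<1$ and all but finitely many $p\in P$.
\end{proposition}

\begin{proof}
Otherwise there are points $z_k\to z$ in $\Hp$ and distinct $p_k\in P$ with $y_{p_k}(z_k)/h(z_k)\to1$. We may assume that $p_k\to p\in\Lambda$. Along the ray from $z_k$ to $p_k$, the function $\log y_{p_k}$ grows at unit rate, so $y_{p_k}/h$ cannot decrease. These rays converge to the geodesic $\rho$ from $z$ to $p$. Therefore $y_{p_k}/h\to1$ at every point of $\rho$, and $\log h$ grows at unit rate along $\rho$.

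Since $p\in\Lambda$, a forward half of $\rho$ projects into a compact subset of $Y$, of diameter $K$ say. Close up any segment of length $T$ of this projection by a geodesic of length at most $K$. The resulting curve has length at most $T+K$, and $L_1\chi\geq T-K$ by \eqref{eq:equiv}. By Lemma~\ref{lem:loops}, the segment has length at most $2K/\epsilon$ outside $U_{\delta/4}$. Taking $T$ large, we find a point of $\rho$ over $U_{\delta/4}$. At this point \eqref{eq:collar} contradicts $y_{p_k}/h\to1$.
\end{proof}

\subsection{The spine}

Define the \emph{cells} $D_p=\{y_p=h\}\subset\Hp$. They are convex, $gD_p=D_{gp}$, and $D_p$ contains the ray from each of its points to $p$. By Proposition~\ref{prop:finite} they cover $\Hp$ and are locally finite, also at the ideal points outside $\Lambda$. The cell
\[
D=D_\infty=\{z\in\Hp:\ |z-p|\geq R_p\text{ for all }p\in P\setminus\{\infty\}\}
\]
is our \emph{Ford domain}. By Lemma~\ref{lem:gap}, its interior contains the quadrant $\Re z\leq0$. The \emph{spine} $\Sigma\subset Y$ is the image of the set of points that lie in two or more cells.

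Near a point that lies in exactly $k\geq2$ cells, the spine consists of the $k$ arcs that bisect the angles between consecutive rays to their centers. We call the point an inner vertex if $k\geq3$. Near a point of an ideal circle, the spine consists of finitely many arcs ending at that point. As $\overline Y$ is compact, $\Sigma$ is a finite graph with geodesic edges.

Collapse the $i$th ideal circle to a point $\bb_i$, which turns $\overline Y$ into a sphere. The complement of the graph $\tree=\Sigma\cup\{\bb_2,\dots,\bb_n\}$ is the annulus $(\operatorname{int}D)/\langle a\rangle$ together with $\bb_1$. This is an open disk, so $\tree$ is a plane tree. The corners at $\bb_i$ correspond to arcs that make up the $i$th ideal circle. We mark a corner as ideal if its arc is a single point. Thus $\tree\in\mathfrak{T}_n$.

\medskip\noindent\emph{Remark.}
This is the spine of \cite{Zon}, which is defined through the Busemann function
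\[
B(z)=\lim_{t\to\infty}\Big(\min_{g\in\ker\chi}d(gz,ie^t)-t\Big).
\]
Indeed, every $y_p$ equals $\Im gz$ for some $g\in\ker\chi$, so $B\leq-\log h$. The reverse inequality holds because $\log h$ is $1$-Lipschitz, invariant under $\ker\chi$, and equal to $t$ at $ie^t$.

\section{A canonical tiling}\label{sec:tiling}

\subsection{Tiles and labels}

The rays from a lifted edge $\ee$ to the center of an adjacent cell sweep out a triangle, whose ideal vertex at that center is its \emph{tip}. The two triangles on $\ee$ are mirror images and form a \emph{kite}. Let $\varphi(\vec\ee\,)$ be the angle of either triangle at the start of $\vec\ee$. Then (A1) holds, because a hyperbolic triangle has angle sum less than $\pi$ and the angles $2\varphi$ fill a full turn at each inner vertex.

In the same way, the arc of a non-ideal corner sweeps out a \emph{wedge}. The sides of triangles and wedges that end at a tip are called \emph{ribs}. In $D$, each triangle or wedge is the vertical strip above a circular arc or a real interval. Walking around $\tree$ lists these strips as an $a$-invariant row of adjacent strips, which therefore fills $D\cap\{\Re z>0\}$. So the kites and wedges tile the complement in $Y$ of the closed first funnel.

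Now let $\bb$ be a boundary vertex of degree $k$, and put its boundary $\partial_\bb$ in standard position. Let $\ee_j$, $j\in\Z$, be the lifted edges ending on the negative real axis, ordered away from $0$. Say that $\ee_j$ ends at $q_j$ and separates the cells centered at $p_j$ and $p_{j+1}$. The centers lie in $\Lambda\setminus\{0,\infty\}$, since their stabilizers are conjugate to $\langle a\rangle$. The ribs do not cross, so they are nested semicircles:
\[
q_j\leq q_{j-1}<0<p_j<p_{j+1}.
\]
The labels of the edge $\ee_j$ and of the corner before it are the logarithmic ratios of successive diameters,
\begin{equation}\label{eq:wv}
w_j=\log\frac{p_{j+1}-q_j}{p_j-q_j}>0,\qquad v_j=\log\frac{p_j-q_j}{p_j-q_{j-1}}\geq0 .
\end{equation}
They have period $k$, and $v_j=0$ exactly at ideal corners. Summing over a period gives $\sum w_j+\sum v_j=L_\bb$.

Let $R_j$ be the radius of $y_{p_j}$ in these coordinates. By \eqref{eq:height}, the bisector of $y_{p_j}$ and $y_{p_{j+1}}$ ends at $q_j$ if and only if
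\begin{equation}\label{eq:R}
R_{j+1}/R_j=e^{w_j}.
\end{equation}
Since $p_{j+k}=e^{L_\bb}p_j$, this implies
\begin{equation}\label{eq:monodromy}
y_{p_{j+k}}(e^{L_\bb}z)=e^{2(w_1+\dots+w_k)-L_\bb}\,y_{p_j}(z).
\end{equation}
Comparison with \eqref{eq:equiv} gives $2\sum w_j-L_\bb=L_1\chi(\partial_\bb)=-\sigma_\bb$. Thus (A2) holds, and we have defined $\Spine(X)\in\mathcal{A}_\tree(\bL)$.

Conversely, any labels at $\bb$ satisfying (A2) come from such a picture, which is unique up to dilation. Indeed, \eqref{eq:wv} determines all diameters up to a common factor. Successive semicircles share an endpoint, alternately on the left and on the right, so their positions are determined up to translation. They shrink to a point as $j\to-\infty$, and we place this point at $0$. The picture is then invariant under $z\mapsto e^{L_\bb}z$. Equation \eqref{eq:R} determines the heights up to a common factor, and they satisfy \eqref{eq:monodromy}.

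\subsection{Tree bijection}

\begin{proposition}\label{prop:bij}
The map $\Spine$ is a bijection from $\mathcal{H}_n(\bL)$ to $\bigsqcup_\tree\mathcal{A}_\tree(\bL)$. Its inverse $\Glue$ is smooth on each polytope.
\end{proposition}

\begin{proof}
Fix $\tree$ and a point of $\mathcal{A}_\tree(\bL)$.

\emph{Gluing the tiles.}
For each edge, make a kite from two copies of the triangle that has the two angles of that edge and an ideal tip. At an inner vertex, glue the kites around a point; the total angle is $2\pi$. At a boundary vertex, use the picture just constructed. Place the kite of $\ee_j$ with one end at $q_j$ and its tips at $p_j$ and $p_{j+1}$, and fill the remaining gaps between ribs with wedges. These tiles cover a neighborhood of the negative real axis, so they produce the end of a funnel with holonomy $z\mapsto e^{L_\bb}z$. Every rib has now been glued, and we have a hyperbolic disk with $n-1$ holes.

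Give each triangle and wedge a height centered at its tip. One such height determines its neighbors if we require continuity across ribs and edges. Continuing the heights around an inner vertex changes nothing. Continuing them along $\partial_\bb$ multiplies them by $e^{L_1\chi(\partial_\bb)}$, by \eqref{eq:monodromy} and (A2). So continuation along any loop $\gamma$ multiplies them by $e^{L_1\chi(\gamma)}$. The factor is $e^{L_1}$ for the walk around $\tree$ that keeps $\tree$ on its right.

\emph{Closing up the surface.}
Follow this walk indefinitely in both directions. Lay the triangles and wedges side by side, from left to right, with their tips at $\infty$ and their heights equal to $\Im z$. The resulting row of vertical strips is invariant under a dilation of ratio $e^{L_1}$ that moves each strip to the right. After a translation this dilation is $a$, and the row lies over $(0,\infty)$. Let $D$ be the union of the row and the quadrant $\Re z\leq0$.

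In $D/\langle a\rangle$, identify the two copies of each edge. This adds a funnel of boundary length $L_1$ to the glued tiles. With its ideal circles, the result is compact and locally modeled on $\overline\Hp$. It is therefore a complete surface $\Hp/\Gamma$ with $n$ funnels, and its convex core is a surface $X\in\mathcal{M}_{0,n}(\bL)$. We define $\Glue$ of the labeled tree to be $X$. The side pairings of $D$ depend smoothly on the labels. If the labels come from a half-tight cylinder, we have just reassembled its own tiles, so $\Glue\circ\Spine$ is the identity.

\emph{Recovering the tree.}
The translates $gD$ tile $\Hp$. Define the heights $y_p$ from $\Gamma$ as in Section~\ref{sec:spine}, and let $f=y_{g\infty}$ on $gD$. This function is the continuation of the heights of the tiles. So it is continuous, $\log f$ is $1$-Lipschitz, and $f(gz)=e^{L_1\chi(g)}f(z)$. Moreover:
\begin{itemize}
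\item[($*$)] If $\log f$ grows at unit rate along a geodesic segment, then the ray extending it lies in some $gD$ and ends at $g\infty$.
\end{itemize}
Indeed, an initial piece of the segment lies in some $gD$. It must point towards $g\infty$, and $gD$ contains the whole ray.

Let $\gamma$ be a closed curve with $\chi(\gamma)>0$. Along a lift, $\log f$ increases by $L_1\chi(\gamma)$ per period, so $\ell(\gamma)\geq L_1\chi(\gamma)$. If equality holds, the lift is a geodesic along which $\log f$ grows at unit rate. By ($*$) it ends in $\Gamma\infty$, so $\gamma$ is a multiple of $\partial_1$. Hence $X$ is half-tight.

Finally, the vertical ray from any $z\in\Hp$ eventually lies in $D$, where $f=\Im$. The Lipschitz bound gives $f(z)\geq\Im z$. By ($*$), equality holds only for $z\in D$. By equivariance, $f\geq y_{g\infty}$ with equality exactly on $gD$. So $f=h$, the cells of $X$ are the sets $gD$, and $\Spine(X)$ is the labeled tree we started from.
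\end{proof}

\subsection{The Weil--Petersson measure}\label{sec:measure}

Fix an ideal triangulation, possibly with self-folded triangles. Realize its arcs by spiraling geodesics whose lifts end at $\infty$ when the relevant boundary is in standard position. For each boundary, choose a height centered at this point and transport it by $\Gamma$. This assigns $\lambda$-lengths to the arcs. Changing the element of $\Gamma$ used for the transport multiplies a height by a power of some $e^{L_i}$. Since $\bL$ is fixed, the forms $\dd\log\lambda$ are well defined on the space of marked surfaces with chosen heights.

For a triangle $T$ with $\lambda$-lengths $\lambda_1,\lambda_2,\lambda_3$ in counterclockwise order, put
\[
\omega_T=\dd\log\frac{\lambda_1}{\lambda_3}\wedge\dd\log\frac{\lambda_2}{\lambda_3}
=\sum_{i\in\Z/3}\dd\log\lambda_i\wedge\dd\log\lambda_{i+1},
\qquad \Omega=2\sum_T\omega_T .
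\]

\begin{lemma}\label{lem:omega}
The form $\Omega$ descends to $\mathcal{T}_{0,n}(\bL)$, and $|\Omega^{n-3}|/(n-3)!$ is the Weil--Petersson measure.
\end{lemma}

\begin{proof}
For an arc $\alpha$, let $\beta,\beta'$ be the sides that follow it and $\zeta,\zeta'$ the sides that precede it in the two adjacent lifted triangles. By \eqref{eq:lambda}, the shear along $\alpha$ is $s_\alpha=\log\big(\lambda_\beta\lambda_{\beta'}/(\lambda_\zeta\lambda_{\zeta'})\big)$. Collecting terms, we get for tangent vectors $\xi,\xi'$
\begin{equation}\label{eq:pairing}
\Omega(\xi,\xi')=\sum_\alpha\xi(2\log\lambda_\alpha)\;\xi'(s_\alpha).
\end{equation}
This vanishes if $\xi'$ only changes the heights. As $\Omega$ is closed, it descends.

Let $\xi$ be the twist along a pants curve $\gamma_i$, with the heights carried along. Let $c_\alpha$ be the sum of the cosines of the angles at the finitely many crossings of $\gamma_i$ with $\alpha$. The cosine formula, applied first to sliding along $\gamma_i$ and then to sliding along the arcs, gives
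\[
\xi(2\log\lambda_\alpha)=\pm c_\alpha,\qquad \xi'(\ell_i)=\pm\sum_\alpha c_\alpha\,\xi'(s_\alpha),
\]
with signs independent of $\alpha$. So \eqref{eq:pairing} says that $\Omega(\partial/\partial\tau_i,\cdot)=\pm\dd\ell_i$. Hence $\Omega$ equals $\sum_i\pm\dd\tau_i\wedge\dd\ell_i$ plus terms in $\dd\ell_i\wedge\dd\ell_j$, and the latter do not affect its top power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:htc}]
By Proposition~\ref{prop:bij}, only the measure remains. Polytopes of lower dimension have null image under the smooth map $\Glue$, so let $\tree$ be top-dimensional.

Draw an arc across each edge of $\tree$, joining the two tips of its kite. Draw also an arc through each wedge, from the boundary vertex to the tip. This is an ideal triangulation, with one triangle around each inner vertex and the triangles $(p_j,p_{j+1},\infty)$ in the picture at each boundary vertex. We may compute $\omega_T$ with the heights $y_p$, since they differ from transported heights by constant factors.

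Let $z$ be a lift of an inner vertex with angles $\varphi_1,\varphi_2,\varphi_3$. Move one tip of the $i$th kite to $\infty$, with height $\Im z$. The edge then lies on a semicircle of radius $1/\lambda_i$, by \eqref{eq:lambda}, and $z$ has imaginary part $\sin\varphi_i/\lambda_i$. Hence $\lambda_i=\sin\varphi_i/h(z)$. Using $\varphi_1+\varphi_2+\varphi_3=\pi$, we obtain
\[
\omega_T=\Big(\sum_{i\in\Z/3}\cot\varphi_i\cot\varphi_{i+1}\Big)\,\dd\varphi_1\wedge\dd\varphi_2=\dd\varphi_1\wedge\dd\varphi_2 .
\]

At a boundary vertex of degree $k$, use the height $\Im z$ at $\infty$. By \eqref{eq:wv} and \eqref{eq:R}, the numbers
\[
x_j=\frac{p_j-q_j}{R_j}=\frac{p_{j+1}-q_j}{R_{j+1}}
\]
satisfy $x_j/x_{j-1}=e^{v_j}$ and $p_{j+1}-p_j=x_j(R_{j+1}-R_j)$. For the triangle $(p_j,p_{j+1},\infty)$, formula \eqref{eq:lambda} now gives $\lambda_1/\lambda_3=x_j(1-e^{-w_j})$ and $\lambda_2/\lambda_3=e^{-w_j}$. So $\omega_T=\dd w_j\wedge\dd\log x_j$. The sums $\sum w_j$ and $\sum v_j$ are constant, so the $k$ triangles together contribute
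\[
\sum_{j=1}^{k}\dd w_j\wedge\dd\log\frac{x_j}{x_0}=\sum_{j<k}\dd w_j\wedge\dd(v_1+\dots+v_j).
\]

Altogether,
\[
\Glue^*\Omega=2\sum_\vv\dd\varphi_{\vv,1}\wedge\dd\varphi_{\vv,2}
+2\sum_\bb\sum_{j<\deg\bb}\dd w_{\bb,j}\wedge\dd(v_{\bb,1}+\dots+v_{\bb,j}).
\]
There are $n-3$ terms, and passing from the $v_{\bb,j}$ to their partial sums has determinant $1$. By Lemma~\ref{lem:omega}, the injective smooth map $\Glue$ pulls the Weil--Petersson measure back to $2^{n-3}\dd m_\tree=\Vol_\tree$.
\end{proof}

\section{General surfaces}\label{sec:general}

\begin{lemma}\label{lem:reglue}
Glue two half-tight cylinders $X_1,X_2$ along their tight boundaries, both of length $\ell$, with any twist. The glued curve $\alpha$ is the unique shortest curve separating their second boundaries.
\end{lemma}

\begin{proof}
On $X_i$, the function $\log h_i$ is defined locally up to an additive constant, and it is arc length along the tight boundary. The gluing reverses the boundary orientations. So $-\log h_1$ and $\log h_2$ fit together to a multivalued $1$-Lipschitz function, which increases by $\ell\chi(\gamma)$ along each closed curve $\gamma$. Every separating curve therefore has length at least $\ell$.

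A separating curve of length $\ell$, suitably oriented, is a closed geodesic along which this function grows at unit rate. If it is not $\alpha$, it meets the interior of some $X_i$. By ($*$), applied in one of its two directions, it then spirals onto $\alpha$ inside $X_i$. This is impossible for a closed geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
A shortest separating geodesic exists because the length spectrum is discrete. It is simple, by the splitting used in Lemma~\ref{lem:loops}, and it is not $\partial_2$, because $L_1<L_2$.

Any two of the remaining candidates have different length functions on $\mathcal{T}_{0,n}(\bL)$. If they are disjoint, one length is a Fenchel--Nielsen coordinate that can be varied with the other fixed. If they cross, twisting along one makes the other arbitrarily long. Lengths are analytic and there are countably many pairs, so ties occur on a null set.

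Let $X\in\mathcal{M}^\circ_{0,n}(\bL)$ have shortest separating geodesic $\alpha$. If $\alpha=\partial_1$, apply Theorem~\ref{thm:htc}. Otherwise $\alpha$ has length $\ell<L_1$ and cuts $X$ into half-tight cylinders $X_1$ and $X_2$. Here $X_i$ has tight boundary $\alpha$, second boundary $\partial_i$, and $n_i\geq3$ boundaries in all, with $n_1+n_2=n+2$. Theorem~\ref{thm:htc} encodes the two pieces by a labeled double tree.

To record the twist, choose one rib for each tree, once and for all. In the Ford domain this rib lies over a point $x>0$, and the point $ix$ projects to a base point on the tight boundary. Let $\tau\in[0,\ell)$ be the distance from the first base point to the second along $\alpha$, in the orientation given by $X_1$. The two labeled trees and $(\ell,\tau)$ determine $X$. By Lemma~\ref{lem:reglue}, every point of every $\mathcal{A}_{\mathsf{t}}(\bL)$ arises.

Choose a pants decomposition that contains $\alpha$. Locally, $\tau$ differs from the Fenchel--Nielsen twist along $\alpha$ by a sign and a smooth function of $\ell$ and the labels. So the Weil--Petersson measure is $\dd\ell\,\dd\tau$ times the measures of the two pieces. By Theorem~\ref{thm:htc}, this equals $2^{n_1-3}2^{n_2-3}\,\dd\ell\,\dd\tau\,\dd m_{\tree_1}\dd m_{\tree_2}=\Vol_{\mathsf{t}}$.
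\end{proof}

\section{Computing volumes}\label{sec:volumes}

The generating function and the recursion in \cite[Theorems 2 and 4]{Zon}, first obtained in \cite{BZ}, are derived there by integrating over the polytopes. We do not repeat that computation, but we check the constants for $n=4$.

The two plane trees with an inner vertex contribute $\pi^2$ each. The paths with middle vertex $\bb_2$, $\bb_3$ and $\bb_4$ contribute $\frac12(L_2^2-L_1^2)$, $\frac12L_3^2$ and $\frac12L_4^2$. The two double trees contribute $\int_0^{L_1}\ell\,\dd\ell=\frac12L_1^2$ each. The total is the known volume
\[
V_{0,4}(\bL)=2\pi^2+\tfrac12\big(L_1^2+L_2^2+L_3^2+L_4^2\big).
\]

\section{Outlook}

The proof of Lemma~\ref{lem:omega} does not use planarity. Lemma~\ref{lem:loops} does, through the fact that a simple loop has winding number $0$ or $\pm1$. A substitute for this inequality would be the first step towards the extensions to higher genus and to cone points proposed in \cite{Zon}, which we have not attempted.

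\end{document}
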